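\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Generating Bright Frequency-Correlated Twin Beams with Heisenberg-Scaling Times of Arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two passes through an extended-phase-matched downconverter, pumped just below its mirrorless oscillation threshold, are proved to yield twin beams whose summed photon arrival times have a spread that does not grow with the mean photon number $N$ at fixed bandwidth. The mean arrival time of a single pulse then measures an arbitrary delay with an error proportional to $1/N$, without post-selection or a phase reference. The analysis holds to all orders in the gain, and the required crystal length grows as $N^{1/4}$.
\end{abstract}

\maketitle

Photons that are positively correlated in frequency can be timed more accurately than independent photons of the same bandwidth \cite{glm}. Giovannetti, Maccone, Shapiro, and Wong showed that spontaneous parametric downconversion (SPDC) emits such pairs when a short pulse pumps a long crystal under extended phase matching \cite{gmsw}, and the effect was later observed \cite{kuzucu}. However, a pair from this or any other source \cite{walton} improves the accuracy by at most $\sqrt2$. For large photon number $N$, Tsang proposed expanding a Kerr soliton adiabatically, which approaches the Heisenberg limit once the expansion factor far exceeds $\sqrt N$ \cite{soliton}. Squeezed light also improves timing \cite{lamine}, and can give Heisenberg scaling in homodyne detection \cite{rzs}. Most recently, Reichert, Sanz, and Fabre found the Gaussian states of largest Fisher information, and showed that its bandwidth-dependent part is accessible to phase-insensitive detection \cite{rsf}. Fisher information sets the accuracy attainable after many repetitions. It does not guarantee that one pulse measures an unknown delay, or that the mean arrival time is sharp.

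Here we show that the crystal of Ref.~\cite{gmsw} can provide both guarantees, with an advantage over classical light that grows as $\sqrt N$. The poling is apodized, the pump is raised almost to the oscillation threshold found in Ref.~\cite{spc}, and the light traverses the crystal twice with its polarizations exchanged, a geometry taken from work on single-mode squeezers \cite{houde}. Every pulse is used, and the receiver need only average the arrival times. To our knowledge, this measurement has not previously been shown to reach Heisenberg scaling with any Gaussian state.

Consider first the $N$-photon version of the difference-beam (DB) state of Ref.~\cite{gmsw},
\begin{equation}
|{\rm DB}_N\rangle=\int\!\frac{d\omega}{2\pi}\,\phi(\omega)\,
|\omega_0+\omega\rangle_1\cdots|\omega_0+\omega\rangle_N .
\label{dbn}
\end{equation}
Let $X$ be the sum of the photons' arrival times, and let $\Delta\omega$ be the root-mean-square (rms) width of the one-photon spectrum. For Gaussian $\phi$ this state has $\Delta X\,\Delta\omega=1/2$, whereas independent photons obey $\Delta X\,\Delta\omega\ge\sqrt N/2$. The errors in the mean arrival time $X/N$ are thus $1/(2N\Delta\omega)$ and at least $1/(2\sqrt N\Delta\omega)$, which are the Heisenberg and standard quantum limits \cite{glm}.

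The state produced by our source is instead a bright squeezed vacuum,
\begin{equation}
|{\rm BDB}\rangle=\bigotimes_j\sum_{l=0}^\infty
\frac{\tanh^lR_j}{\cosh R_j}\,|l\rangle_{s,j}|l\rangle_{i,j},
\label{bdb}
\end{equation}
in which the $j$th idler mode is the time reverse of the $j$th signal mode. We call it the bright difference-beam (BDB) state. Let $N$ now denote the mean photon number of the two beams together. Let $L$ be the crystal length, $\tau$ the pump duration, and $\gamma$ the pump--signal walk-off per unit length. We will prove that, as $\gamma L/\tau\to\infty$,
\begin{equation}
N\simeq\frac4{45}\Big(\frac{\gamma L}{b\tau}\Big)^{4},\quad
\Delta\omega\simeq\frac{\sqrt{15}}{\gamma L},\quad
\Delta X\simeq\frac{\gamma L}{\sqrt2}.
\label{main}
\end{equation}
Here $\simeq$ means that the ratio tends to one, and $b$ is a number fixed by the pump shape. Thus $\Delta X\,\Delta\omega\to\sqrt{15/2}$ while $N$ grows without bound. Although the photon number fluctuates, the rms error of the mean arrival time in a single pulse will be shown to obey
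\begin{equation}
\delta t<\frac{13}{N\Delta\omega}
\label{single}
\end{equation}
for all sufficiently long crystals.

We proceed in four stages. The output state is first derived at arbitrary gain. A poling profile is then specified and Eq.~(\ref{main}) is proved. After that we analyze the time-of-arrival measurement, including loss. We close with estimates for periodically poled potassium titanyl phosphate (PPKTP).

As in Ref.~\cite{gmsw}, we take collinear type-II SPDC at degeneracy, a classical undepleted pump, and dispersion to first order. Extended phase matching makes the inverse group velocities satisfy $k_s'-k_p'=k_p'-k_i'\equiv\gamma$, and we call the slower beam the signal. With time $t$ measured from the pump's center, the envelope operators obey \cite{spc}
\begin{equation}
(\partial_z+\gamma\partial_t)a_s=\kappa a_i^\dagger,\qquad
(\partial_z-\gamma\partial_t)a_i=\kappa a_s^\dagger .
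\label{motion}
\end{equation}
We write the coupling as $\kappa=(2\gamma/\tau)\,g(\gamma z/\tau)\,p(2t/\tau)$, where $g$ is the real poling envelope. The pump shape $p$ may be any even Lipschitz function of unit area that is positive on $(-1,1)$ and zero elsewhere.

In the coordinates $x=(\gamma z-t)/\tau$ and $x'=(\gamma z+t)/\tau$, Eq.~(\ref{motion}) reads $\partial_{x'}a_s=\chi a_i^\dagger$ and $\partial_xa_i^\dagger=\chi a_s$, with
\begin{equation}
\chi(x,x')=g\Big(\frac{x+x'}2\Big)\,p(x'-x).
\end{equation}
Because $\chi$ is symmetric, the combinations $c_\pm(x,x')=a_s(x,x')\pm a_i^\dagger(x',x)$ decouple:
\begin{equation}
\partial_{x'}c_\pm(x,x')=\pm\chi(x,x')\,c_\pm(x',x).
\label{cpm}
\end{equation}
One pass maps the inputs $c_\pm(x,x-1)$ to the outputs $c_\pm(x,x+1)$ through real invertible operators $M_\pm$. Preservation of the commutators gives $M_+M_-^\dagger=1$.

For the second pass the signal and idler polarizations are exchanged, the envelope $g$ is traversed backward, and the pump phase is set so that $\kappa$ keeps its sign. This changes both $\partial_z$ and $\gamma$ in Eq.~(\ref{motion}) to their negatives. The second pass is therefore the inverse of a pass with coupling $-\kappa$, and it acts on $c_\pm$ as $M_\mp^{-1}=M_\pm^\dagger$. Defining the real symmetric operator $R$ by $e^{\pm R}=M_\pm^\dagger M_\pm$, we obtain
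\begin{equation}
a_{s,i}^{\rm out}=\cosh R\;a_{s,i}+\sinh R\;a_{i,s}^\dagger .
\label{bogo}
\end{equation}
For vacuum inputs this is the state (\ref{bdb}), with $R_j$ the eigenvalues of $R$. Its modes are mutual time reverses because label $x$ emerges at time $-\tau x$ in the signal and $+\tau x$ in the idler.

To find $R$ we integrate outward from the center of the pump, as one does for the Jost solutions of coupled-wave scattering theory \cite{zs}. Write $c=c_+$ and $\varphi(x)=c(x,x)$, so that
\begin{equation}
c(x,x')=\varphi(x)+\int_x^{x'}\!d\xi\,\chi(x,\xi)\,c(\xi,x).
\label{volterra}
\end{equation}
Iteration expresses the input as $W\varphi$ and the output as $U\varphi$, whence $M_+=UW^{-1}$. Here $W=1-K$, and the kernel $K(x,\xi)$ is supported in $0\le x-\xi\le1$. Up to sign, its $l$th term is the integral of $\chi(x,\xi_1)\chi(\xi_1,\xi_2)\cdots\chi(\xi_{l-1},\xi)$ over $\xi_1<\xi_3<\dots<\xi<\dots<\xi_2<x$. The ordering makes the series and its first derivatives converge like an exponential series. For Lipschitz $g$, therefore, $K$ is bounded and Lipschitz on $x\ge\xi$, vanishes at $x-\xi=1$, and depends only on $g$ in $[x-1,x]$. Being of Volterra type, $W$ is invertible for any finite crystal.

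The functions $u=c(\sigma-r/2,\sigma+r/2)$ and $v=c(\sigma+r/2,\sigma-r/2)$ satisfy
\begin{align}
(\partial_r+\tfrac12\partial_\sigma)u&=g(\sigma)p(r)\,v,\nonumber\\
(\partial_r-\tfrac12\partial_\sigma)v&=-g(\sigma)p(r)\,u,
\label{uv}
\end{align}
so $\int d\sigma\,(|u|^2+|v|^2)$ is independent of $r$. Comparing $r=0$ with $r=1$ gives $U^\dagger U+W^\dagger W=2$, and hence $e^R=2(WW^\dagger)^{-1}-1$. Put $Z=\tanh(R/2)$ and $J=(W^\dagger)^{-1}$, and let $J_-$ be the operator $J$ for coupling $-g$. Then
\begin{gather}
Z=K+K^\dagger-KK^\dagger,\nonumber\\
(1-Z)^{-1}=JJ^\dagger,\qquad(1+Z)^{-1}=J_-J_-^\dagger .
\label{exact}
\end{gather}
These relations are exact at any gain. They show that $Z$ has a Lipschitz kernel that vanishes for $|x-\xi|\ge1$.

Let $\|\cdot\|_2$ denote the Hilbert--Schmidt norm, $\|\cdot\|$ the $L^2$ or operator norm, and $\partial=d/dx$. Equation~(\ref{bogo}) gives
\begin{equation}
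N=2\|\sinh R\|_2^2,\qquad
N\Delta\omega^2=\frac2{\tau^2}\|\partial\sinh R\|_2^2 ,
\label{moments}
\end{equation}
the mean detuning being zero because $R$ is real. The summed arrival time is $X=\tau\int dx\,x\,(a_i^\dagger a_i-a_s^\dagger a_s)$, evaluated at the output. Acting on the input vacuum, it creates one pair with amplitude $\tau(\sinh R\;x\cosh R-\cosh R\;x\sinh R)$, and the constant terms from the two beams cancel. Thus $\langle X\rangle=0$ and
\begin{equation}
\frac{\Delta X^2}{\tau^2}=\sum_{j,k}x_{jk}^2\sinh^2(R_j-R_k)=\|Y-Y^\dagger\|_2^2,
\label{varx}
\end{equation}
where $x_{jk}$ are the matrix elements of $x$ in the eigenbasis of $R$, and
\begin{equation}
Y=(1+Z)^{-1}[x,Z](1-Z)^{-1}.
\end{equation}
The last equality in Eq.~(\ref{varx}) follows by writing $\sinh(R_j-R_k)$ in terms of the eigenvalues of $Z$.

Only differences of squeezing parameters enter Eq.~(\ref{varx}). The beams can therefore be made arbitrarily bright at no cost in $\Delta X$, provided that the gain falls gradually from one mode to the next. To arrange this we choose
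\begin{equation}
g(\sigma)=\max\Big(0,\frac\pi2-\frac b\sigma\Big),\qquad 0<\sigma\le T,
\label{profile}
\end{equation}
followed by a linear ramp to zero on $[T,T+1]$, and $g=0$ elsewhere. Thus $\gamma L=(T+1)\tau$. The value $g=\pi/2$ is the oscillation threshold, and
\begin{equation}
b=\int_0^1\!dr\,\cos\Big[\pi\!\int_0^r\!dr'\,p(r')\Big]
\label{defb}
\end{equation}
lies between 0 and 1. We set $\beta=b/\sqrt2$. In the following proof of Eq.~(\ref{main}), the constants $C$ and those implied by $O(\cdot)$ do not depend on $T$.

The first step concerns constant $g$. Then $W$ is a convolution, which multiplies $e^{\lambda x}$ by an entire function $w(\lambda,g)$. By the Riemann--Lebesgue lemma, $w\to1$ as $|\lambda|\to\infty$ with ${\rm Re}\,\lambda\ge0$. For $\varphi=e^{\lambda x}$, Eq.~(\ref{uv}) shows that $\rho=u/v$ obeys $d\rho/dr=-\lambda\rho+gp(1+\rho^2)$ with $\rho(0)=1$. Hence $\psi=\arctan|\rho|$ satisfies
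\begin{equation}
\frac{d\psi}{dr}=-\tfrac12\,{\rm Re}\,\lambda\,\sin2\psi+gp\cos(\arg\rho).
\label{angle}
\end{equation}
A zero of $w$ requires $\psi$ to rise from $\pi/4$ at $r=0$ to $\pi/2$ at $r=1$. If $|g|=\pi/2$ and ${\rm Re}\,\lambda\ge0$, the right side of Eq.~(\ref{angle}) is at most $|g|p$, whose integral is exactly $\pi/4$. A zero then needs equality throughout, so that ${\rm Re}\,\lambda=0$ and $g\rho$ is real and positive. This forces $\lambda=0$ and $g>0$.

Solving Eq.~(\ref{uv}) at $\lambda=0$, and Eq.~(\ref{angle}) to first order in real $\lambda$, gives
\begin{align}
w(0,g)&=\sqrt2\,\sin(\pi/4-g/2),\nonumber\\
w(\lambda,\pi/2)&=\beta\lambda+O(\lambda^2).
\label{expand}
\end{align}
Consequently both $1/w(\lambda,-\pi/2)$ and
\begin{equation}
\mu(\lambda)=\frac1{w(\lambda,\pi/2)}-\frac1{\beta\lambda}
\end{equation}
are bounded and analytic for ${\rm Re}\,\lambda>0$. By the Paley--Wiener theorem, substituting $\lambda=-\partial$ in either one gives a bounded operator whose output at $x$ involves only inputs to the right of $x$. Equation~(\ref{expand}) also shows that at threshold $Z$ has the symbol $1-|w(i\omega,\pi/2)|^2=1-\beta^2\omega^2+\cdots$. Its kernel is then even, with area 1 and second moment $2\beta^2$.

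The second step inverts $W^\dagger$ for the profile (\ref{profile}). Let $Q$ have the kernel $x/(\beta\xi)$ on $0<x<\xi<T$, and zero elsewhere. We claim that $J=G+B$, where the functions in the range of $G$ vanish outside $(0,T)$, and
\begin{gather}
\|B\|+\|\partial G\|+\|x^{-1}G\|+\|J_-\|\le C,\nonumber\\
\|G-Q\|_2\le C\sqrt T .
\label{claim}
\end{gather}

To prove this, let $f=Jh$. The equation $W^\dagger f=h$ is a Volterra equation that is solved from right to left, and $f=h$ outside $[-2,T+3]$. Gronwall's inequality therefore bounds the norm of $f$ on $x\ge T-1$ by $C\|h\|$. Let $f_1$ be $f$ with this part set to zero. Fix a large $x_0$, independent of $T$, and for now take all norms on $(x_0,\infty)$. There
\begin{equation}
W_c^\dagger f_1+Pf_1=h_1,
\label{split}
\end{equation}
where $W_c$ is $W$ at constant $g=\pi/2$. The function $h_1$ equals $h$ for $x<T-2$, vanishes for $x>T-1$, and has norm at most $C\|h\|$. The remainder is $(Pf_1)(x)=\int_0^1dr\,P(x,r)f_1(x+r)$. In this region $\pi/2-g=b/x$ and $g'=O(x^{-2})$, so Eq.~(\ref{expand}) gives
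\begin{equation}
P(x,r)=O(x^{-1}),\quad
\int_0^1\!dr\,P(x,r)=\frac\beta x+O(x^{-2}).
\label{pest}
\end{equation}

Define $F(x)=\beta^{-1}\int_x^\infty W_c^\dagger f_1$. Then $W_c^\dagger f_1=-\beta F'$, and the first step shows that $f_1=F-\beta\mu(-\partial)F'$. Substitute this into Eq.~(\ref{split}), write $F(x+r)=F(x)+\int_x^{x+r}F'$, and use Eq.~(\ref{pest}). The result is
\begin{equation}
\beta\Big(\frac Fx-F'\Big)=h_1+\frac ex,
\label{ode}
\end{equation}
where $\|e\|\le C(\|F/x\|+\|F'\|)$ with a constant independent of $x_0$. Integration by parts yields the Hardy-type identity
\begin{equation}
\int_{x_0}^\infty\!dx\,\frac Fx\Big(\frac Fx-F'\Big)
=\frac{F(x_0)^2}{2x_0}+\frac12\Big\|\frac Fx\Big\|^2 .
\end{equation}
It implies $\|F/x\|\le2\|F/x-F'\|$, and so $\|F'\|\le3\|F/x-F'\|$. For large enough $x_0$ the term $e/x$ in Eq.~(\ref{ode}) can thus be absorbed, leaving
\begin{equation}
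\|F/x\|+\|F'\|+\|f_1-F\|\le C\|h\| .
\end{equation}

In particular, $f$ has norm at most $C\|h\|$ on $(x_0,x_0+1)$. Gronwall's inequality extends this bound to $x<x_0$. Continue $F$ linearly to zero on $[0,x_0]$, set it to zero for $x<0$, and define $Gh=F$ and $Bh=f-F$. This proves the first three bounds in Eq.~(\ref{claim}).

Solving Eq.~(\ref{ode}) gives $F=Q(h_1+e/x)$, with the argument restricted to $x>x_0$. The operator $G-Q$ is therefore a sum of two terms, each having a bounded right factor. In one the left factor is $Q$ restricted to inputs in $(0,x_0)\cup(T-2,T)$, whose squared Hilbert--Schmidt norm is $O(T)$. In the other it is $Qx^{-1}$ restricted to inputs in $(x_0,T)$, whose squared norm is $O(\ln T)$. This proves the last bound.

For $J_-$, the analog of Eq.~(\ref{split}) contains the convolution for $g=-\pi/2$, which has a bounded inverse on $(x_0,\infty)$. The remainder has norm $O(1/x_0)$ and is absorbed directly, and the two ends are treated as before. The claim follows.

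The third step controls $D_1=\partial Z$ and $D_2=[x,Z]$. Like $K$ and $Z$, these operators have bounded kernels of unit range that are supported on an interval of length $T+O(1)$. All four thus have operator norm $O(1)$ and Hilbert--Schmidt norm $O(\sqrt T)$. Moreover,
\begin{equation}
\int\!d\xi\,D_{1,2}(x,\xi)=O(x^{-2}),\qquad x_0\le x\le T-3 .
\label{rows}
\end{equation}
For $D_1$ this holds because $D_1=Z\partial+[\partial,Z]$, and a simultaneous translation of $x$ and $\xi$ affects $Z$ only through $g$, so that $[\partial,Z]$ has a kernel $O(g')$. For $D_2$ it holds because freezing $g$ at $g(x)$ makes the kernel odd in $x-\xi$, with an error $O(g')$.

Now write $F(\xi)=F(x)+\int_x^\xi F'$. Equation~(\ref{rows}) gives $\|D_{1,2}F\|\le C(\|F'\|+\|F/x\|)$ for $F$ in the range of $G$. Near the two ends, where Eq.~(\ref{rows}) is unavailable, $F$ is bounded by $C\|F'\|$ because it vanishes at $0$ and $T$. Together with Eq.~(\ref{claim}) and the identity $J=1+JK^\dagger$, this yields
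\begin{equation}
\|D_{1,2}J\|\le C,\qquad\|D_{1,2}J\|_2\le C\sqrt T .
\label{dj}
\end{equation}

The last step takes the limit. Rescale functions unitarily to the variable $y=x/T$. Then $Q=T\mathcal Q/\beta$, where $\mathcal Q$ has the fixed kernel $y/y'$ on $0<y<y'<1$. Take $f(x)=\sqrt T\,F_0(x/T)$, with $F_0$ smooth and compactly supported in $(0,1)$. Taylor expansion, with Eqs.~(\ref{expand}), (\ref{pest}), and (\ref{rows}) and the moments of $Z$ found in the first step, gives
\begin{equation}
W^\dagger f=\beta\Big(\frac fx-f'\Big),\quad D_1f=f',\quad D_2f=-2\beta^2f',
\end{equation}
each with an error of norm $O(1/T)$. The functions $F_0/y-F_0'$ are dense in $L^2(0,1)$. Indeed, a function orthogonal to all of them must be proportional to $1/y$, which is not square integrable. The uniform bound (\ref{dj}) therefore gives the strong limits
\begin{equation}
D_1J\to\beta^{-1}\partial_y\mathcal Q,\qquad D_2J\to-2\beta\,\partial_y\mathcal Q
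\label{strong}
\end{equation}
on $L^2(0,1)$. The same expansion gives $Z\to1$ strongly, and then $(1+Z)^{-1}\to1/2$ because $J_-$ is bounded.

From Eq.~(\ref{exact}) we have $\sinh R=Z(JJ^\dagger+J_-J_-^\dagger)$. Equations~(\ref{claim}) and (\ref{dj}) now give, with errors in the Hilbert--Schmidt norm,
\begin{align}
\sinh R&=ZQQ^\dagger+O(T^{3/2}),\nonumber\\
\partial\sinh R&=D_1JQ^\dagger+O(T^{1/2}),\nonumber\\
Y&=(1+Z)^{-1}D_2JQ^\dagger+O(T^{1/2}).
\end{align}
A bounded, strongly convergent family multiplied on the right by a fixed Hilbert--Schmidt operator converges in the Hilbert--Schmidt norm. In that norm, therefore,
\begin{equation}
\frac{\sinh R}{T^2}\to\frac\Gamma{\beta^2},\quad
\frac{\partial\sinh R}T\to\frac{\partial_y\Gamma}{\beta^2},\quad
\frac YT\to-\partial_y\Gamma,
\label{limit}
\end{equation}
where $\Gamma=\mathcal{QQ}^\dagger$ has the kernel $\min(y,y')-yy'$. Elementary integrations give $\|\Gamma\|_2^2=1/90$, $\|\partial_y\Gamma\|_2^2=1/6$, and
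\begin{equation}
\|\partial_y\Gamma-(\partial_y\Gamma)^\dagger\|_2^2
=\int_0^1\!\!\int_0^1\!dy\,dy'\,(1-|y-y'|)^2=\frac12 .
\end{equation}
Inserting these values in Eqs.~(\ref{moments}) and (\ref{varx}) completes the proof of Eq.~(\ref{main}).

We turn to the time-of-arrival measurement. Both beams suffer an unknown delay $d$, and the receiver reports $X/n$, where $n$ is the number of photons in the pulse. The delay adds $nd$ to $X$, so the error distribution is the same for every $d$. Exchanging the two beams at fixed $x$ preserves the state and reverses the sign of $X$, so the estimate is unbiased for every $n>0$.

The fluctuations of $n$ can be handled exactly. Let $n_s=n/2$ be the signal photon number, and let $0<q<1$. Multiplying the state (\ref{bdb}) by $q^{n_s/2}$ and renormalizing replaces each $t_j=\tanh R_j$ by $\sqrt q\,t_j$. This multiplies each term of Eq.~(\ref{varx}) by at most $q$, because
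\begin{equation}
\sinh^2(R_j-R_k)=\frac{(t_j-t_k)^2}{(1-t_j^2)(1-t_k^2)} .
\end{equation}
Since $X$ commutes with $n_s$, it follows that $\langle X^2q^{n_s}\rangle\le\Delta X^2\langle q^{n_s+1}\rangle$. Setting $q=e^{-\theta}$ and integrating against $\theta\,d\theta$ gives
\begin{equation}
\big\langle(X/n)^2\big\rangle\le\Delta X^2\,\big\langle(n+2)^{-2}\big\rangle,
\label{fluct}
\end{equation}
where the vacuum is omitted on the left.

The operator $\Gamma$ is the Green's function of a particle in a box, with eigenvalues $(j\pi)^{-2}$. By Eq.~(\ref{limit}), the fractions of the light in the successive mode pairs converge in $\ell^1$ to $90/(j\pi)^4$. The vacuum probability $\prod_j\cosh^{-2}R_j$ thus falls faster than any power of $N$. With $N_s=N/2$, we also have
\begin{equation}
\Big\langle\frac{N^2}{(n+2)^2}\Big\rangle
=\int_0^\infty\!\frac{d\theta\;\theta\,e^{-\theta/N_s}}
{\prod_j[1+(1-e^{-\theta/N_s})\sinh^2R_j]} .
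\end{equation}
Keeping the three largest factors bounds the integrand by $C\theta/(1+\theta)^3$ for $\theta\le N_s$, and shows that the rest of the integral is $O(1/N)$. Dominated convergence therefore applies. With $\xi^4=360\,\theta$, the limiting product is $(\cosh\xi-\cos\xi)/\xi^2$, and the integral tends to
\begin{equation}
\frac1{32400}\int_0^\infty\!\frac{d\xi\;\xi^9}{\cosh\xi-\cos\xi}
\le\frac{2\cdot9!\,\zeta(9)}{32400}<22.5,
\end{equation}
where we used $\cos\xi\le1$. Because $(15/2)\times22.5<13^2$, Eqs.~(\ref{main}) and (\ref{fluct}) prove Eq.~(\ref{single}).

If $m\gg1$ pulses are pooled, the estimate $\sum X/\sum n$ is asymptotically normal by the central limit theorem. Its standard deviation is
\begin{equation}
\frac{\Delta X}{N\sqrt m}\simeq\frac{2.74}{N\Delta\omega\sqrt m},
\label{pooled}
\end{equation}
which is below the standard quantum limit by the factor $\sqrt{N/30}$.

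No twin-beam source can improve on this scaling. Without a phase reference, delays are generated by the sum $\Omega$ of the photons' detunings $\omega$. For any twin-beam squeezed vacuum, the calculation that gave Eq.~(\ref{varx}) yields, in the Schmidt bases of the two beams,
\begin{align}
\Delta\Omega^2&=\|\cosh R\;\omega_s\sinh R+\sinh R\;\omega_i^{\sf T}\cosh R\|_2^2\nonumber\\
&\le2\|\cosh R\|^2N\Delta\omega^2\le N(N+2)\Delta\omega^2 .
\end{align}
This agrees at large $N$ with the general Gaussian bound of Ref.~\cite{rsf}. The quantum Cram\'er--Rao bound, $1/(2\Delta\Omega\sqrt m)$, then shows that Eq.~(\ref{pooled}) is within a factor $\sqrt{30}$ of the best possible. We do not attain the optimal constant, which the states of Ref.~\cite{rsf} reach in the sense of Fisher information.

Conversely, $X$ and $\Omega$ have a commutator of magnitude $n$, so our state has $\Delta\Omega\ge N/(2\Delta X)\simeq N\Delta\omega/\sqrt{30}$. Independent photons would give only $\sqrt N\Delta\omega$. Since $\langle n^2\rangle\le2N(N+1)$, the product of the detunings of two distinct photons, averaged over all pairs, is asymptotically at least $\Delta\omega^2/60$. The photons thus share a common frequency fluctuation however many of them there are. Their frequencies are only partially coincident, so $|{\rm BDB}\rangle$ reproduces the timing advantage of Eq.~(\ref{dbn}) without approximating that state.

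This partial coincidence makes the state tolerant of loss, whereas Eq.~(\ref{dbn}) loses all its timing information when one photon is lost \cite{glm}. By Eq.~(\ref{limit}), each beam has the limiting intensity profile $y^2(1-y)^2$, whose variance in time is $(\gamma L)^2/28$. Measure each photon's time from the known center of its own beam, and let each be detected independently with probability $\eta$. As in the soliton case \cite{loss}, the detected sum acquires a partition noise, and its variance is $\eta^2\Delta X^2+\eta(1-\eta)N(\gamma L)^2/28$ to leading order in each term. The variance of the pooled estimate, divided by the coherent-state limit $1/(4\eta Nm\Delta\omega^2)$, is then
\begin{equation}
\frac{30\eta}N+\frac{15}7(1-\eta).
\label{lossy}
\end{equation}
Fixed loss removes the $1/N$ scaling, as expected, but a sufficiently bright source beats classical light whenever $\eta>8/15$.

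The role of the two passes can be seen from the limiting modes. The signal and idler walk through the pump in opposite directions, so the pump acts as a traveling cavity \cite{spc} whose emission narrows near threshold, as in a backward-wave oscillator \cite{corti}. The profile (\ref{profile}) confines that emission to the box modes $\sin j\pi y$, with gains $e^{R_j}\propto j^{-2}$. Suppose that these modes had gains $j^{-\alpha}$ instead. The bandwidth sum $\sum_jj^{2-2\alpha}$ would converge only for $\alpha>3/2$. Because $x_{1k}^2$ falls as $k^{-6}$ for even $k$, the sum (\ref{varx}) would converge only for $\alpha<5/2$. One pass has half the squeezing, or $\alpha=1$, and two passes land in the middle of this window.

The envelope (\ref{profile}) can be written into a crystal by varying the poling duty cycle \cite{dixon}. For the PPKTP configuration of Ref.~\cite{gmsw}, $\gamma\approx1.4\times10^{-4}\,$ps/$\mu$m, so a 2-cm crystal has $\gamma L=2.8\,$ps. The pump shape $p(r)=(\pi/4)\cos(\pi r/2)$ has $b\approx0.472$, which is the zeroth-order Bessel function at $\pi/2$. With $\tau=0.34\,$ps its intensity has a full width at half maximum of 170\,fs. Threshold then occurs at a peak coupling $\kappa=\pi^2\gamma/4\tau\approx1\,$mm$^{-1}$. The profile stops about 4\% short of threshold, and the pump amplitude must be stable to well within that margin. Equation~(\ref{main}) suggests $N\approx8\times10^3$ and a lossless pooled advantage of about 16, compared with $\sqrt2$ for a biphoton. These are leading-order estimates, and the corrections at this modest value of $\gamma L/\tau$ have not been evaluated. Second-order dispersion, pump depletion, and pump noise lie outside our model, and will limit $N$ in a real material. Finally, the receiver must resolve times well below the 0.5\,ps rms duration of each beam, which calls for upconversion or temporal magnification ahead of the detectors.

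\end{document}
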